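\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}_{q,A}}
\newcommand{\clE}{\overline{\mathcal{E}_{q,A}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exa}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\title{An Upper Bound Theorem for the Equations\\ of Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

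\begin{document}
\maketitle

\begin{abstract}
  Rauh, Kahle and Ay showed that the closure of an $r$-dimensional exponential family on $m$ states
  is cut out by its circuit equations, of which there can be $\binom{m}{r+2}$.  We prove that
  $\binom{m-\lceil r/2\rceil-1}{\lfloor r/2\rfloor+1}$ of them always suffice, for arbitrary real
  sufficient statistics.  For odd $r$ this number is best possible for every $m$.  For even $r$ it
  is within a factor of two of the optimum, and we determine the optimum asymptotically.  The
  equations are selected by bipartite matchings between faces of polytopes, and they are counted by
  means of toric $g$-numbers.
\end{abstract}

\section{Introduction}

This paper is about the number of equations needed to describe a discrete exponential family
together with its boundary.  Suppose that $\mathcal{E}$ is an exponential family of dimension $r$
on a set of $m$ states.  Among the distributions of full support, $\mathcal{E}$ is defined by
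$m-r-1$ binomial equations.  For the closure $\overline{\mathcal{E}}$ one usually needs more,
because these equations have spurious solutions with zero entries.

For integer sufficient statistics, D.~Geiger, C.~Meek and B.~Sturmfels~\cite{GMS06} identified
$\overline{\mathcal{E}}$ with the non-negative part of a toric variety, and such a variety is cut
out by its circuit binomials~\cite[Proposition~8.7]{ES96}.  J.~Rauh, T.~Kahle and N.~Ay proved that
the circuit equations define $\overline{\mathcal{E}}$ for all real sufficient
statistics~\cite[Theorem~10]{RKA11}.  They deduced that $\binom{m}{r+2}$ equations suffice,
observed that some circuits can be redundant, and left open how to select a minimal
subset~\cite[Remark~16]{RKA11}.  Over algebraically closed fields, the systems of binomials that
define a toric variety were characterized by S.~Eliahou and R.~Villarreal~\cite{EV02} and by
A.~Katsabekis, M.~Morales and A.~Thoma~\cite{KMT10}, and lower bounds on their size were obtained
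from minimal non-faces~\cite{KMT06,KT07}.  For simplicial polytopes, U.~Nagel~\cite{Nag08} showed
that the number of minimal non-faces is maximized by cyclic polytopes.  We know of no earlier upper
bound of smaller order than $m^{r+2}$ that holds for all exponential families.

Let $N(m,r)$ be the least number such that the closure of every $r$-dimensional exponential family
on $m$ states is defined by at most $N(m,r)$ of its circuit equations.  Our main result,
Theorem~\ref{thm:main}, is that
\begin{equation}
  \label{eq:U}
  N(m,r)\;\le\;U(m,r):=\binom{m-\lceil r/2\rceil-1}{\lfloor r/2\rfloor+1},
\end{equation}
with equality whenever $r$ is odd.  For fixed even $r\ge 2$ we show that
$N(m,r)=\frac12U(m,r)+O(m^{r/2})$.  Thus the exponent $r+2$ drops to $\lfloor r/2\rfloor+1$, and
the leading constant is determined in every dimension.  For instance, a five-dimensional family on
twenty states can have $77520$ circuits, while $N(20,5)=560$.  The lower bounds remain valid if
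arbitrary binomial equations are allowed.  We do not determine the exact value of $N(m,r)$ for even
$r$, and for an individual family our system need not be the smallest one.

The plan is the following.  In Section~\ref{sec:supports} we show that a system of equations
defines the closure as soon as it admits no wrong support set.  Section~\ref{sec:number} constructs
such a system by adding the states one at a time, which reduces~\eqref{eq:U} to an inequality for
the faces of a cone.  Section~\ref{sec:cyclic} derives the lower bounds from cyclic polytopes, and
Section~\ref{sec:even} treats even dimensions.  In Section~\ref{sec:IH} we prove the inequality for
cones with the help of combinatorial intersection cohomology.

\section{Equations for exponential families}

We keep the notation of~\cite{RKA11}.  Let $\X=\{1,\dots,m\}$, let $q$ be a strictly positive
measure on $\X$, and let $A\in\R^{d\times m}$ be a matrix with columns $a_x$ whose row span
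contains $(1,\dots,1)$.  The exponential family $\E$ consists of the probability distributions
\[
  p_\theta(x)=\frac{q(x)}{Z_\theta}\exp(\theta^Ta_x),\qquad\theta\in\R^d .
\]
Throughout we write
\[
  r=\rank A-1,\qquad k=m-r-1,\qquad s=\lfloor r/2\rfloor .
\]
Then $r$ is the dimension and $k$ the codimension of $\E$, and $U(m,r)=\binom{k+s}{s+1}$.  A vector
$n\in\ker A$ with positive and negative parts $n^+$ and $n^-$ gives the equation
\begin{equation}
  \label{eq:binomial}
  p^{n^+}q^{n^-}=p^{n^-}q^{n^+},
\end{equation}
where $p^u=\prod_xp(x)^{u(x)}$ and $0^0=1$.  It is homogeneous in $p$ and holds on $\clE$.  A
\emph{circuit vector} is a nonzero element of $\ker A$ with inclusion minimal support.

\begin{Def}
  A set $B\subseteq\ker A$ is a \emph{defining system} if every probability distribution that
  satisfies~\eqref{eq:binomial} for all $n\in B$ lies in $\clE$.  The least size of a defining
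  system of circuit vectors is denoted by $\nu(A)$.
\end{Def}

We will see that $\nu(A)$ does not depend on $q$.  The number $N(m,r)$ is the maximum of $\nu(A)$
for given $m$ and $r$.

For $S\subseteq\X$ let $A_S$ be the submatrix with columns $a_x$, $x\in S$, and let $\cone S$ and
$\spn S$ be the cone and the linear space generated by these columns.  The set $S$ is \emph{facial}
if some linear form vanishes on $a_x$ for $x\in S$ and is positive on all other columns.  Facial
sets, including $\emptyset$ and $\X$, correspond to the faces of the pointed cone $\cone\X$.  We
use three facts from~\cite[Proposition~8, Lemmas~7 and~12]{RKA11}.
\begin{itemize}
\item[\textbf{(F1)}] The support sets occurring in $\clE$ are the nonempty facial sets.
\item[\textbf{(F2)}] $S$ is facial if and only if every $n\in\ker A$ satisfies
  \begin{equation}
    \label{eq:closed}
    \supp(n^+)\subseteq S\quad\Longleftrightarrow\quad\supp(n^-)\subseteq S .
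  \end{equation}
\item[\textbf{(F3)}] Every $n\in\ker A$ is a sum of circuit vectors $c$ with
  $\supp(c^+)\subseteq\supp(n^+)$ and $\supp(c^-)\subseteq\supp(n^-)$.
\end{itemize}

\subsection{Defining systems and support sets}
\label{sec:supports}

Call $S\subseteq\X$ \emph{$B$-closed} if~\eqref{eq:closed} holds for all $n\in B$.

\begin{Thm}
  \label{thm:criterion}
  A set $B\subseteq\ker A$ is a defining system if and only if every $B$-closed set is facial.
\end{Thm}

\begin{Rem}
  In the terminology of~\cite{KMT10} the condition says that $B$ is a \emph{cover}.  By
  Theorem~3.5 of that paper, binomials define a complex toric variety if and only if they form a
  cover and, for every face, those supported on the face generate its lattice of relations.
  Theorem~\ref{thm:criterion} shows that no condition of the second kind is needed in the
  probability simplex.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
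  If $S\ne\emptyset$ is $B$-closed, then the normalized restriction $q_S$ of $q$ to $S$
  satisfies~\eqref{eq:binomial} for all $n\in B$.  So if $B$ is defining, $S$ is facial by (F1).

  Conversely, assume that all $B$-closed sets are facial, and let $p$ be a distribution that
  satisfies the equations of $B$.  Then $F=\supp(p)$ is $B$-closed, hence facial.  The function
  $w=\log(p/q)$ on $F$ is orthogonal to every $n\in B$ with $\supp(n)\subseteq F$.  Choose $\theta$
  in a minimal nonempty face of the nonempty polyhedron
  $\{\theta:\theta^Ta_x\le w(x)\text{ for all }x\in F\}$.  Then $w'(x)=w(x)-\theta^Ta_x$ is
  non-negative on $F$, and its zero set $S$ satisfies $\spn S=\spn F$.

  Let $n\in\pm B$ with $\supp(n^+)\subseteq S$.  Then $\supp(n)\subseteq F$, so
  $w'\cdot n^-=w'\cdot n^+=0$, and therefore $\supp(n^-)\subseteq S$.  Thus $S$ is $B$-closed, and
  so it is facial.  Since $\spn S=\spn F$, this forces $S=F$.  Hence $p(x)=q(x)\exp(\theta^Ta_x)$
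  on $F$.  If $\lambda\in\R^d$ shows that $F$ is facial, then $p_{\theta-t\lambda}\to p$ as
  $t\to\infty$.
\end{proof}

\begin{Cor}
  The number $\nu(A)$ depends only on the oriented matroid of $A$.
\end{Cor}

\subsection{The number of equations}
\label{sec:number}

\begin{Thm}
  \label{thm:main}
  The closure of every $r$-dimensional exponential family on $m$ states is defined by at most
  $U(m,r)$ circuit equations.  Moreover, for $m\ge r+2$ the following hold:
  \begin{enumerate}
  \item If $r$ is odd, then $N(m,r)=U(m,r)$.
  \item If $r\ge2$ is even, then
    \[
      \frac{m}{2m-r-2}\,U(m,r)\;\le\;N(m,r)\;\le\;\frac12\,U(m,r)+O(m^{r/2}),
    \]
    where the implied constant depends only on $r$.
  \end{enumerate}
\end{Thm}

Here we prove the first assertion; items 1 and 2 then follow from Propositions~\ref{prop:lower}
and~\ref{prop:even}.  The proof rests on two auxiliary results about the effect of adding one state.

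Let $C$ be a pointed polyhedral cone and $a\in\spn C$.  The faces of $C$ include $\{0\}$ and $C$.
For faces $G,H$ we write $G-H=\{y-z:y\in G,\ z\in H\}$, which is a closed cone.  An \emph{inner
normal} of a facet of $C$ is a nonzero linear form on $\spn C$ that vanishes on the facet and is
non-negative on $C$.

\begin{Def}
  A face $G$ of $C$ is a \emph{front face} if $a\in G-C$, and a face $H$ is a \emph{back face} if
  $a\in C-H$.  Let $\Gamma(C,a)$ be the bipartite graph with the inclusion minimal front faces on
  one side and the inclusion minimal back faces on the other, in which $G$ and $H$ are adjacent if
  $a\in G-H$.  The largest size of an independent set of $\Gamma(C,a)$ is denoted by $\alpha(C,a)$.
\end{Def}

The cone $C-G=C+\spn G$ is cut out by the inequalities of the facets that contain $G$.  So $G$ is a
front face if and only if the inner normals of these facets are all non-positive at $a$, and it is
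a back face if and only if they are all non-negative at $a$.  The next lemma combines the classical
beneath--beyond description of faces~\cite[Section~5.2]{Gru03} with a matching.

\begin{Lem}
  \label{lem:step}
  Let $m\ge2$, let $A'$ consist of the first $m-1$ columns of $A$, and let $C$ be the cone that
  they generate.  If $a_m\notin\spn C$, then $\nu(A)\le\nu(A')$.  Otherwise
  \[
    \nu(A)\le\nu(A')+\alpha(C,a_m).
  \]
\end{Lem}
\begin{proof}
  Put $a=a_m$, and for a face $E$ of $C$ put $\X_E=\{x<m:a_x\in E\}$.  Let $B'$ be a smallest
  defining system of circuit vectors for $A'$, extended by a zero in position $m$.  If
  $S\subseteq\X$ is $B'$-closed, then $S\setminus\{m\}=\X_E$ for a face $E$, by
  Theorem~\ref{thm:criterion}.  If $a\notin\spn C$, a linear form exposing $E$ can be given any
  value at $a$.  Then $S$ is facial, and $B'$ is defining for $A$.

  Now let $a\in\spn C$.  If $a\in G-H$ for faces $G,H$, then there is $n\in\ker A$ with $n(m)=-1$,
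  $\supp(n^+)\subseteq\X_G$ and $\supp(n^-)\subseteq\X_H\cup\{m\}$.  By (F3) there is a circuit
  vector $c=c_{G,H}$ with
  \[
    c(m)<0,\qquad\supp(c^+)\subseteq\X_G,\qquad\supp(c^-)\subseteq\X_H\cup\{m\}.
  \]
  Take a maximum matching of $\Gamma(C,a)$.  Let $B$ consist of $B'$, of $c_{G,H}$ for each matched
  pair, of $c_{G,C}$ for each unmatched minimal front face $G$, and of $c_{C,H}$ for each unmatched
  minimal back face $H$.  The number of new vectors is at most the number of vertices minus the
  size of the matching.  By K\H{o}nig's theorem this difference is $\alpha(C,a)$.

  Let $S$ be $B$-closed, with $S\setminus\{m\}=\X_E$.  If $E$ is a front face, it contains a
  minimal one, and so $\supp(c^+)\subseteq S$ for one of the new vectors $c$.  If $E$ is a back
  face and $m\in S$, then likewise $\supp(c^-)\subseteq S$ for a new vector $c$.  In both cases
  $\supp(c)\subseteq S$.  Hence $m\in S$ and $a\in\spn E$, and any linear form exposing $E$ shows
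  that $S$ is facial.

  In the remaining cases, consider the combinations $\lambda$ with positive coefficients of the
  inner normals of all facets containing $E$.  Each of them exposes $E$.  If $m\notin S$ and $E$ is
  not a front face, one of the normals is positive at $a$, and we can achieve $\lambda(a)>0$.  If
  $m\in S$ and $E$ is neither a front nor a back face, the normals take both signs at $a$, and we
  can achieve $\lambda(a)=0$.  So $S$ is always facial, and Theorem~\ref{thm:criterion} applies.
\end{proof}

If $C$ is the cone over an $r$-dimensional polytope $P$, let
\[
  \gamma(C)=g_0(P)+g_1(P)+\dots+g_{\lfloor r/2\rfloor}(P)
\]
be the sum of Stanley's toric $g$-numbers of $P$, see~\cite[Section~1]{Bra06}, and let
$\gamma(\{0\})=1$.  If $P$ has $f_0$ vertices, then $g_0(P)=1$ and
$g_i(P)\le\binom{f_0-r+i-2}{i}$ for $1\le i\le r/2$.  This is due to M.~Bayer~\cite{Bay98} for
rational polytopes, and it holds for all polytopes~\cite[Theorem~1.3]{Bra06}.  Summation gives
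\begin{equation}
  \label{eq:bayer}
  \gamma(C)\le\binom{f_0-r-1+s}{s}.
\end{equation}
The following inequality is the core of the argument.  Its proof occupies Section~\ref{sec:IH}.

\begin{Prop}
  \label{prop:key}
  For every pointed polyhedral cone $C$ and every $a\in\spn C$ we have $\alpha(C,a)\le\gamma(C)$.
\end{Prop}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
  We show $\nu(A)\le\binom{k+s}{s+1}$ by induction on $m$.  For $m=1$ both sides are zero.  For
  $m\ge2$ use the notation of Lemma~\ref{lem:step}.  If $a_m\notin\spn C$, then $A'$ has the same
  codimension $k$ and a smaller dimension, and $\binom{k+s}{s+1}$ is non-decreasing in $s$.
  Otherwise $A'$ has dimension $r$ and codimension $k-1$, and $C$ is the cone over an $r$-polytope
  with at most $m-1$ vertices.  Lemma~\ref{lem:step}, Proposition~\ref{prop:key}
  and~\eqref{eq:bayer} yield
  \[
    \nu(A)\le\binom{k-1+s}{s+1}+\binom{k-1+s}{s}=\binom{k+s}{s+1}.\qedhere
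  \]
\end{proof}

\begin{Rem}[Finding the equations]
  The proof is constructive.  It requires only the face lattices of the cones
  $\cone\{1,\dots,x\}$, maximum matchings in bipartite graphs, and the decompositions in (F3).  The
  theory used in Section~\ref{sec:IH} serves only to count the equations.
\end{Rem}

\begin{Exa}
  Let $m=4$ and $a_x=(1,x)^T$, so that $U(4,1)=2$.  For the circuit vectors $(2,-3,0,1)$ and
  $(1,0,-3,2)$ the closed sets are $\emptyset$, $\{1\}$, $\{4\}$ and $\X$, and so these two vectors
  are a defining system.  The associated complex variety is the twisted cubic, which cannot be
  defined by two binomials, see~\cite[Example~3.7]{KMT10}.  Hence Theorem~\ref{thm:main} does not
  extend to complex toric varieties.
\end{Exa}

\subsection{Lower bounds from cyclic polytopes}
\label{sec:cyclic}

By a \emph{binomial equation} we mean any equation $p^u=\kappa p^v$ with $\kappa>0$ and
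non-negative $u,v\in\R^{\X}$.  We adapt the method of minimal non-faces of~\cite{KMT06,KT07}.

\begin{Prop}
  \label{prop:lower}
  Let $r\ge1$, $m\ge r+2$ and $a_x=(1,x,\dots,x^r)^T$.  Every system of binomial equations that
  defines $\clE$ within the probability simplex has at least $U(m,r)$ members if $r$ is odd, and at
  least $\frac{m}{2m-r-2}U(m,r)$ members if $r$ is even.
\end{Prop}
\begin{proof}
  Any $r+1$ columns of $A$ are linearly independent, and any $r+2$ states support a circuit vector
  with alternating signs.  Every set $S$ with $|S|\le s$ is facial, as the polynomial
  $\prod_{y\in S}(x-y)^2$ shows.

  If $r=2s+1$, let $\mathcal M$ be the family of $(s+1)$-subsets of $\{2,\dots,m-1\}$ without two
  consecutive elements.  It has $\binom{m-s-2}{s+1}=U(m,r)$ members.  If $r=2s$, let $\mathcal M$
  be the family of $(s+1)$-subsets of $\X$ without two elements that are consecutive modulo $m$.
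  It has $\frac{m}{m-s-1}\binom{m-s-1}{s+1}=\frac{2m}{2m-r-2}U(m,r)$ members.  In both cases each
  $\sigma\in\mathcal M$ is the positive support of an alternating circuit vector.  So $\sigma$ is
  not facial, and $q_\sigma\notin\clE$.

  Let $p^u=\kappa p^v$ hold on $\E$.  Then $\theta^TA(u-v)-\sum_x(u(x)-v(x))\log Z_\theta$ is
  constant in $\theta$.  Since $r\ge1$, the function $\log Z_\theta$ is not affine, and it follows
  that $Au=Av$ and $\kappa=q^{u-v}$.  If $q_\sigma$ violates the equation, then exactly one of $u$
  and $v$, say $u$, has its support in $\sigma$.  If $\supp(u)$ were a proper subset of $\sigma$,
  it would be facial, and $Au=Av$ would give $\supp(v)\subseteq\supp(u)$.  Hence
  $\supp(u)=\sigma$.

  So one equation excludes $q_\sigma$ for at most two sets $\sigma\in\mathcal M$.  If it excludes
  two, then $u-v$ is a nonzero element of $\ker A$ with at most $2s+2$ nonzero entries.  This is
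  impossible for $r=2s+1$.
\end{proof}

\subsection{Families of even dimension}
\label{sec:even}

For $r=2s$ a single circuit can exclude two sets of size $s+1$.  This saving is almost always
available.  All implied constants below depend only on $s$.

\begin{Prop}
  \label{prop:even}
  If $r=2s\ge2$, then $\nu(A)\le\frac12\binom{m}{s+1}+O(m^s)=\frac12U(m,r)+O(m^s)$.
\end{Prop}

We need a form of the Gr\"unbaum--Kalai--Sarkaria inequality, which is due to
K.~Adiprasito~\cite{Adi18}.  We recall the standard derivation.

\begin{Lem}
  \label{lem:GKS}
  A geometric simplicial complex $K$ in $\R^{2s}$ with at most $m$ vertices has $O(m^s)$ faces.
\end{Lem}
\begin{proof}
  By~\cite[Theorem~2]{AP25}, $K$ is a subcomplex of a triangulated $2s$-sphere $\Sigma$.  By the
  hard Lefschetz theorem for spheres~\cite{Adi18,PP20,KX23}, over a suitable field $\mathbb F$ the
  face ring $\mathbb F[\Sigma]$ contains linear forms $\ell_1,\dots,\ell_{2s+2}$ such that
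  multiplication by $\ell_{2s+2}$ maps degree $s$ of
  $\mathbb F[\Sigma]/(\ell_1,\dots,\ell_{2s+1})$ onto degree $s+1$.  Hence
  $\mathbb F[K]/(\ell_1,\dots,\ell_{2s+2})$ vanishes in all degrees $j>s$, and
  $\dim\mathbb F[K]_j\le(2s+2)\dim\mathbb F[K]_{j-1}$ for these $j$.  Finally,
  $\dim\mathbb F[K]_j$ bounds the number of faces with $j$ vertices, and it is $O(m^s)$ for
  $j\le s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
  Let $\hull S$ be the smallest facial set containing $S$.  By (F2),
  $\hull{\supp(n^+)}=\hull{\supp(n^-)}$ for all $n\in\ker A$.  Fix generic heights on $\X$, and let
  $T_S$ be the regular triangulation that they induce on the columns of $A_S$.  If $E\subseteq S$
  is facial for $A_S$, then $T_E$ consists of the simplices of $T_S$ contained in $E$.  We also use
  that a family of simplices generates a geometric complex if and only if no circuit vector has its
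  positive support in one member and its negative support in another.  See~\cite{DRS10} for both
  facts.

  Let $\cN$ be the family of nonempty sets $\sigma\subseteq\X$ with linearly independent columns
  such that every $\rho\subsetneq\sigma$ lies in $T_\X$ and satisfies $\hull\rho\ne\hull\sigma$.
  Join two members $\sigma,\tau$ of size $s+1$ if they are the positive and the negative support of
  a circuit vector, and choose a maximal matching in this graph.

  We claim that only $O(m^s)$ members of $\cN$ are unmatched.  This is clear for those of size at
  most $s$.  Sort the others into at most $r+1$ classes according to $\dim\spn\hull\sigma$.
  Suppose that $\sigma,\tau$ lie in the same class and that a circuit vector $c$ has
  $\supp(c^+)\subseteq\sigma$ and $\supp(c^-)\subseteq\tau$.  The two supports cannot both lie in
  $T_\X$, so we may assume $\supp(c^+)=\sigma$.  Then
  $\hull\sigma=\hull{\supp(c^-)}\subseteq\hull\tau$, with equality because the dimensions agree.
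  Hence $\supp(c^-)=\tau$.  Since $|\supp(c)|\le2s+2$, both sets have size $s+1$, contrary to the
  maximality of the matching.  So each class generates a geometric complex in the
  $2s$-dimensional affine hull of the columns, and Lemma~\ref{lem:GKS} proves the claim.

  Let $B$ consist of the following circuit vectors.
  \begin{enumerate}
  \item For each matched pair, its circuit vector.  The support has $r+2$ elements, so it spans
    $\spn\X$.
  \item For each unmatched $\sigma\in\cN$, at most $r$ circuit vectors $c$ with
    $\supp(c^+)\subseteq\sigma$ whose supports, together with $\sigma$, span $\spn\hull\sigma$.
    These exist by (F3), since $\sum_{x\in\sigma}a_x$ is a combination of all $a_x$,
    $x\in\hull\sigma$, with positive coefficients.
  \item Let $Y\subseteq\X$ contain one state for each extreme ray of $\cone\X$.  For each
    $x\notin Y$, a circuit vector $c$ with $\supp(c^-)=\{x\}$ and
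    $\supp(c^+)\subseteq Y\cap\hull{\{x\}}$.  It exists by Carath\'eodory's theorem.
  \end{enumerate}
  Then $|B|\le\frac12\binom m{s+1}+O(m^s)$.  Suppose that $B$ is not defining, and let $S$ be an
  inclusion minimal $B$-closed set that is not facial.  By (F2) for $A_S$, every subset of $S$ that
  is facial for $A_S$ is $B$-closed.  So every proper such subset is facial for $A$.

  Let $\sigma\in T_S$ be minimal among the simplices that lie in no proper $A_S$-facial subset of
  $S$.  As $\hull\sigma\cap S$ is $A_S$-facial, we have $\hull\sigma=\hull S=:F$.  Every
  $\rho\subsetneq\sigma$ lies in a proper $A_S$-facial subset $E$, so $\rho\in T_E\subseteq T_\X$
  and $\hull\rho\subseteq E\ne F$.  Thus $\sigma\in\cN$, and the vectors in 1 and 2 give
  $\spn S=\spn F$.  Each facet of $\cone S$ is a face of $\cone\X$, so its inequality is valid on
  $\cone F$.  Therefore $\cone S=\cone F$, and $S$ contains a state on each extreme ray of
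  $\cone F$.  The vectors in 3 now give first $Y\cap F\subseteq S$ and then $F\subseteq S$.  So $S$
  is facial, a contradiction.
\end{proof}

\section{Relations to intersection cohomology}
\label{sec:IH}

It remains to prove Proposition~\ref{prop:key}.  The number $\gamma(C)$ is the rank of a module of
piecewise polynomial functions on $C$.  We will attach two elements of this module to each member
of an independent set of $\Gamma(C,a)$, and show that the resulting matrix of pairings is
invertible.  The idea of splitting the faces of a cone according to a vector, and comparing the
pieces with $\gamma(C)$, comes from T.~Braden's hyperbolic localization~\cite{Bra03},
\cite[Section~3]{Bra06}.  The matching has a planar precedent in~\cite{AAC96}, where the edges of
two triangulations of a point set are matched so that partners cross or coincide.

\subsection{Piecewise polynomial functions}

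Fix an inner product on $\spn C$ and a simplicial fan $\Theta$ that subdivides $C$.  Let $K$ be a
convex cone that is a union of cones of $\Theta$, for example a face of $C$.  Write $R_K$ for the
ring of polynomials on $\spn K$, and $\cA_K$ for the $R_K$-module of functions $u$ on $K$ that
restrict to a polynomial $u_\sigma$ on each cone $\sigma\subseteq K$ of $\Theta$.  Let
$\Phi_\sigma$ be the product of the inner normals of the facets of $\sigma$, scaled so that their
determinant is $\pm1$ in an orthonormal basis of $\spn\sigma$; put $\Phi_{\{0\}}=1$.  M.~Brion's
evaluation map~\cite{Bri97} sends $u\in\cA_K$ to the rational function
\[
  I_K(u)=\sum_{\substack{\sigma\in\Theta,\ \sigma\subseteq K\\ \dim\sigma=\dim K}}
  \frac{u_\sigma}{\Phi_\sigma}
\]
on $\spn K$.  It is $R_K$-linear.  Functions on larger cones are tacitly restricted to $K$.  The
following properties are well known.

\begin{Lem}
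  \label{lem:residue}
  Let $u\in\cA_K$.
  \begin{enumerate}
  \item $I_K(u)$ can have poles only along the spans of those facets of $K$ on which $u$ is not
    identically zero.  In particular, it is a polynomial if $u$ vanishes on all facets.
  \item If $E$ is a facet of $K$ with unit inner normal $\lambda$, then $\lambda I_K(u)$ restricts
    to $I_E(u)$ on $\spn E$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  All poles are simple and lie along hyperplanes.  Let $\lambda$ be any unit linear form on
  $\spn K$.  If $\sigma$ has a facet $\tau$ in $\ker\lambda$, then $\lambda u_\sigma/\Phi_\sigma$
  restricts to $\pm u_\tau/\Phi_\tau$ on $\ker\lambda$, with the sign of $\lambda$ on $\sigma$.
  Otherwise it restricts to zero.  If $\ker\lambda$ is not spanned by a facet of $K$, then each
  $\tau$ occurs twice, with opposite signs.  If $\lambda$ is the inner normal of $E$, the terms add
  up to $I_E(u)$.
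\end{proof}

Here is what we use from the combinatorial intersection cohomology of fans.  No rationality is
assumed.

\begin{Thm}[Barthel--Brasselet--Fieseler--Kaup, Bressler--Lunts, Karu]
  \label{thm:IH}
  There are graded $R_F$-submodules $\cL_F\subseteq\cA_F$, one for each face $F$ of $C$, which
  contain the constants, are preserved by restriction to faces, and have the following properties.
  \begin{itemize}
  \item[\textup{\textbf{(L1)}}] A function on a union of faces whose restriction to each of these
    faces $F$ lies in $\cL_F$ extends to an element of $\cL_C$.
  \item[\textup{\textbf{(L2)}}] $\cL_F$ is free of rank $\gamma(F)$.
  \item[\textup{\textbf{(L3)}}] Let $\cL_F^0$ consist of the elements of $\cL_F$ that vanish on all
    facets of $F$.  Then $(u,v)\mapsto I_F(uv)$ is a perfect pairing $\cL_F\times\cL_F^0\to R_F$ of
    free modules.
  \end{itemize}
\end{Thm}
\begin{proof}
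  The $\cL_F$ are the stalks of the minimal extension sheaf of~\cite{BBFK02,BL03}, embedded into
  the piecewise polynomials by the decomposition theorem~\cite[1.4 and~1.5]{BBFK05}.  Property (L1)
  says that this sheaf is flabby.  The rank in (L2) is a consequence of~\cite{Kar04},
  see~\cite[Theorem~2.4]{Bra06}.  Property (L3) combines the Poincar\'e Duality Theorem and the
  Compatibility Theorem of~\cite{BBFK05,BL05} with the fact that on a simplicial fan the pairing is
  Brion's, up to a constant; see also~\cite{Kar19}.
\end{proof}

\begin{Lem}
  \label{lem:projection}
  For every face $F$ and every $f\in\cA_F$ there is a unique $\pi_Ff\in\cL_F$ such that
  \begin{equation}
    \label{eq:projection}
    I_F(u\,\pi_Ff)=I_F(uf)\qquad\text{for all }u\in\cL_F .
  \end{equation}
  If $f$ vanishes on a face of $F$, then so does $\pi_Ff$.
\end{Lem}
\begin{proof}
  By Lemma~\ref{lem:residue}, $u\mapsto I_F(uf)$ maps $\cL_F^0$ to $R_F$.  So by (L3) a unique
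  element satisfies~\eqref{eq:projection} for all $u\in\cL^0_F$.  The identity extends to all
  $u\in\cL_F$, because multiplying $u$ by the inner normals of all facets gives an element of
  $\cL_F^0$.  Let $E$ be a facet of $F$.  Lemma~\ref{lem:residue} turns~\eqref{eq:projection} into
  $I_E(u\,\pi_Ff)=I_E(uf)$, and by (L1) every element of $\cL_E$ occurs as $u|_E$.  Hence
  $(\pi_Ff)|_E=\pi_E(f|_E)$.  By iteration the same holds for all faces $E$ of $F$.
\end{proof}

\subsection{Front and back faces}

Let $G$ be a front face.  The faces of the cone $C-G$ are the cones $F-G=(C-G)\cap\spn F$, where
$F$ runs through the faces of $C$ containing $G$.  Exactly one of them, say $\hat G-G$, has $-a$ in
its relative interior.  Thus $\hat G$ is the smallest face of $C$ that contains $G$ and has $a$ in
its span.  We call it the \emph{carrier} of $G$.

\begin{Lem}
  \label{lem:geometry}
  Let $G$ be a minimal front face with carrier $F$.
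  \begin{enumerate}
  \item If $E\supseteq G$ is a facet of $F$ with inner normal $\lambda$, then $\lambda(a)<0$.
  \item If $E$ is a face of $C$ with $a\in\spn E$ and $F\not\subseteq E$, then $a\notin G-E$.
  \item If $E$ is a facet of $F$ whose inner normal satisfies $\lambda(a)\le0$, then $a\notin G-E$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  The first statement holds because $-a$ is in the relative interior of $F-G$.  For the second,
  suppose that $a=y-z$ with $y\in G$ and $z\in E$.  Then $y\in C\cap\spn E=E$, so $G\cap E$ is a
  front face.  Minimality gives $G\subseteq E$, hence $F\subseteq E$, a contradiction.  The third
  statement follows from the second if $\lambda(a)=0$.  If $\lambda(a)<0$, it holds because
  $\lambda\ge0$ on $G-E$.
\end{proof}

Next we construct a function supported on a thin wedge, which starts at $G$ and runs through the
carrier in the direction $-a$.

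\begin{Lem}
  \label{lem:wedge}
  The fan $\Theta$ can be chosen so that for every minimal front face $G$ with carrier $F$ there is
  $f_G\in\cA_F$ with the following properties, which persist under simplicial refinement of
  $\Theta$.
  \begin{enumerate}
  \item $f_G$ vanishes on every face $E$ of $F$ with $a\notin G-E$.
  \item If $u\in\cA_F$ and $I_F(f_Gu)$ is a polynomial, then its restriction to $\spn G$ equals
    $I_G(u)$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  A point of $\spn G$ outside $G$ violates the inequality of a facet $G'$ of $G$, and so it lies in
  $G'-G$.  On the other hand, $a\notin G'-C$ for every facet $G'$ of $G$, by minimality.  If $F=G$,
  it follows that $a\in G$, and we take $f_G=1$.

  Now let $j=\dim F-\dim G\ge1$.  Choose a ball $W$ around $a$ in $\spn F$ such that
  $-W\subseteq F-G$, and such that $W$ misses the closed cones $G'-C$ for all facets $G'$ of $G$ as
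  well as the closed cones $G-E$ for all faces $E$ with $a\notin G-E$.  Pick $b_1,\dots,b_j\in W$
  whose classes form a basis of $\spn F/\spn G$.  Let $\lambda_1,\dots,\lambda_j$ be the linear
  forms on $\spn F$ that vanish on $G$ and satisfy $\lambda_i(b_l)=-\delta_{il}$.  Put
  \[
    f=\prod_{i=1}^j\max(\lambda_i,0)\qquad\text{on }F .
  \]
  We take $\Theta$ so fine that, for all $G$ and $i$, the form $\lambda_i$ does not change sign on
  any cone of $\Theta$ contained in $F$.  Then $f\in\cA_F$.

  Let $z\in F$ with $f(z)\ne0$.  Then $z=y-tb$ with $y\in\spn G$, $t>0$ and $b\in W$.  If
  $y\notin G$, then $tb=y-z\in G'-C$ for a facet $G'$ of $G$, contrary to the choice of $W$.  So
  $y\in G$, and every face $E$ containing $z$ satisfies $b\in G-E$, hence $a\in G-E$.  This is the
  first property.

  Let $K_0=\{z\in F:\lambda_1(z),\dots,\lambda_j(z)\ge0\}$ and $K_i=K_{i-1}\cap\ker\lambda_i$.
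  Then $K_j=G$.  For $y$ in the relative interior of $G$ and small $\varepsilon>0$, the points
  $y-\varepsilon b_l$ lie in $F$, and those with $l>i$ lie in $K_i$.  So $\dim K_i=\dim F-i$, and
  $K_i$ is a facet of $K_{i-1}$ with inner normal $\lambda_i$.  We have
  $I_F(fu)=\lambda_1\cdots\lambda_jI_{K_0}(u)$.  Restricting successively to
  $\spn K_1,\dots,\spn K_j$ and using Lemma~\ref{lem:residue}, we obtain $\kappa I_G(u)$, where
  $\kappa>0$ does not depend on $u$.  Thus $f_G=f/\kappa$ has both properties.
\end{proof}

The back faces for $a$ are the front faces for $-a$.  So carriers are also defined for back faces,
and Lemmas~\ref{lem:geometry} and~\ref{lem:wedge} apply to them with $-a$ in place of $a$.  We fix
a fan $\Theta$ that is fine enough for both $a$ and $-a$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  Let $G$ be a minimal front face with carrier $F$.  We define two functions
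  $\eta_G,\xi_G\in\cL_C$.

  The constant $1$ belongs to a homogeneous basis of $\cL_G$, so by (L3) some $\eta\in\cL_G^0$ has
  $I_G(\eta)=1$.  By (L1) it extends to $\eta_G\in\cL_C$ vanishing on all faces that do not
  contain $G$.

  By Lemmas~\ref{lem:projection} and~\ref{lem:wedge}, $\pi_Ff_G$ vanishes on $E\cap F$ for every
  face $E$ of $C$ with $a\notin G-E$.  By Lemma~\ref{lem:geometry} and (L1) it therefore extends to
  $\xi_G\in\cL_C$ vanishing on all faces $E$ with $a\in\spn E$ and $F\not\subseteq E$.
  From~\eqref{eq:projection} and Lemma~\ref{lem:wedge} we get, for $u\in\cL_C$,
  \begin{equation}
    \label{eq:xi}
    I_F(\xi_Gu)\big|_{\spn G}=I_G(u)\qquad\text{whenever $I_F(\xi_Gu)$ is a polynomial.}
  \end{equation}
  For minimal back faces $H$ define $\eta_H$ and $\xi_H$ in the same way, using $-a$.

  Let $\mathcal I$ be an independent set of $\Gamma(C,a)$.  For $D\in\mathcal I$ put
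  \[
    (u_D,v_D)=
    \begin{cases}
      (\xi_D,\eta_D)&\text{if $D$ is on the front side of $\Gamma(C,a)$,}\\
      (\eta_D,\xi_D)&\text{if $D$ is on the back side.}
    \end{cases}
  \]
  The construction and Lemma~\ref{lem:geometry}, for $a$ and for $-a$, give three vanishing
  properties.
  \begin{itemize}
  \item[(a)] $u_D$ vanishes on the facets of $\hat D$ whose inner normals satisfy $\lambda(a)\le0$.
  \item[(b)] $v_D$ vanishes on the facets of $\hat D$ whose inner normals satisfy $\lambda(a)\ge0$.
  \item[(c)] $u_D$ vanishes on every face $E$ with $a\in\spn E$ and $\hat D\not\subseteq E$.
  \end{itemize}

  Let $t\ne0$ be real.  By (b) and Lemma~\ref{lem:residue}, for any $u\in\cL_C$ the rational
  function $I_{\hat D}(v_Du)$ is defined at the point $ta\in\spn\hat D$.  So we have linear
  functionals
  \[
    \varphi_D\colon\cL_C\to\R,\qquad\varphi_D(u)=I_{\hat D}(v_Du)(ta).
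  \]
  They satisfy $\varphi_D(hu)=h(ta)\varphi_D(u)$ for all $h\in R_C$.  By (L2), the functionals with
  this property form a vector space of dimension $\gamma(C)$.  It therefore suffices to show that
  the matrix $M(t)=(\varphi_D(u_{D'}))_{D,D'\in\mathcal I}$ is invertible for some $t\ne0$.

  By (c), the entry $\varphi_D(u_{D'})$ is zero unless the carrier of $D'$ is contained in that of
  $D$.  So $M(t)$ is block triangular, with one diagonal block $M_F(t)$ for each carrier $F$.  If
  $D$ and $D'$ both have carrier $F$, then $v_Du_{D'}$ vanishes on all facets of $F$ by (a) and
  (b).  Hence $I_F(v_Du_{D'})$ is a polynomial, and $M_F(t)$ is polynomial in $t$.  We compute
  $M_F(0)$ from~\eqref{eq:xi} and its analogue for back faces.  For front faces $G,G'$ and back
  faces $H,H'$ in $\mathcal I$ with carrier $F$ we find
  \begin{align*}
    I_F(v_Gu_{G'})(0)&=I_F(\eta_G\xi_{G'})(0)=I_{G'}(\eta_G)=\delta_{G,G'},\\
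    I_F(v_Hu_{H'})(0)&=I_F(\xi_H\eta_{H'})(0)=I_H(\eta_{H'})=\delta_{H,H'},\\
    I_F(v_Hu_G)(0)&=I_F(\xi_H\xi_G)(0)=I_H(\xi_G)=0 .
  \end{align*}
  The first two lines use that distinct minimal faces of the same kind are incomparable.  The third
  uses that $\mathcal I$ is independent: since $a\notin G-H$, the function $\xi_G$ vanishes on $H$.
  Thus $M_F(0)$ is triangular with ones on the diagonal.  So for small $t\ne0$ all diagonal blocks
  are invertible, and $|\mathcal I|\le\gamma(C)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
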